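# Lifetime and saturation of parametric resonance in 1D lattice fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow the parametric amplification of spin and charge waves in a 1D Fermi gas beyond the Luttinger liquid approximation. For $N$ lattice fermions with long-range interactions and periodically modulated parameters, we prove that as $N\to\infty$ the exponential growth lasts for a time $\mu^{-1}\ln N+O(1)$, where $\mu$ is the largest Floquet exponent. We also determine the state in which it ends. This is a mixture, with Gaussian weights, of deformed Fermi seas that solve a nonlinear kinetic equation. It yields the momentum distribution during saturation, including its fluctuations from shot to shot.

## Introduction

A dish of water that is shaken vertically develops ripples at half the driving frequency. The linearized equations tell which ripple grows and how fast. They do not tell how long the growth lasts or which pattern it leaves, since these depend on the seed and on the nonlinearity. In a quantum fluid at zero temperature the seed is the zero-point motion, and the same questions become a many-body problem.

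For 1D fermions the linear stage is well understood. Graf, Weick and Mariani [1] found that modulating the Fermi velocity of a Luttinger liquid amplifies spin and charge waves at different wavenumbers, and that each leaves a step in the momentum distribution (see also [2,3]). The driven Luttinger model has since been solved without the rotating wave approximation [4–6]. In these works the amplitude either grows forever or is limited by a damping rate, which is estimated perturbatively or added by hand. Bukov and Heyl [4] argued that band curvature should stop the growth, but to our knowledge it has not been derived when or how this happens. The rigorous derivations of mean-field [7,8] and bosonized [9] fermion dynamics do not reach the necessary times.

In this paper we keep the full lattice dispersion and work in Tomonaga's regime [10], where the interaction range is a fixed fraction of the system and the density is large. We obtain three results. The excitation energy grows at the Luttinger rate until the time $\mu^{-1}\ln N+O(1)$, and no longer [eqs. (11) and (16)]. The amplified spin and charge waves have independent Gaussian amplitudes, with an explicit bound on the nonlinear error [eq. (15)]. Finally, through the nonlinear stage the gas follows a solution of the Vlasov equation selected by the fastest of these amplitudes [eq. (19)].

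The picture of noise selecting a classical trajectory goes back to Suzuki's scaling theory [11] and to superfluorescence [12]. The spreading of wave packets along unstable manifolds is known for few degrees of freedom [13], as is the logarithmic breakdown of mean-field theory for classical particles [14]. Vlasov equations for 1D fermions were used in [15]. What is new here is a proof for a driven interacting Fermi gas. It rests on an operator inequality that retains the exact growth rate up to macroscopic amplitudes.

## Model

We consider spin-1/2 fermions on a ring of $L$ sites. We put $\varepsilon=2\pi/L$ and use the coordinate $X=\varepsilon x$, so that density waves have integer wavenumbers $q$. Time is rescaled likewise, $i\varepsilon\partial_t\psi=H\psi$, with

$$
H(t)=-J(t)\sum_{k\sigma}\cos k\,c^\dagger_{k\sigma}c_{k\sigma}+\frac\varepsilon2\sum_{a=\mathrm{c,s}}\ \sum_{0<|q|\le\Lambda}g_a(q,t)\,\rho^a_{-q}\rho^a_q . \tag{1}
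$$

Here $\rho^\sigma_q=\sum_kc^\dagger_{k-\varepsilon q,\sigma}c_{k\sigma}$ and $\rho_q^{\mathrm{c,s}}=(\rho_q^\uparrow\pm\rho_q^\downarrow)/\sqrt2$. The hopping $J>0$, with $J(0)=1$, and the real couplings $g_a(q,t)=g_a(-q,t)$ are smooth and have period $T=2\pi/\Omega$. Neither the couplings nor the modulation need be weak. The drive of [1] corresponds to $J=1+\gamma\sin\Omega t$ and $g_{\mathrm{c,s}}=(V^\parallel\pm V^\perp)/2\pi$.

Both spin species have the same odd number of particles. We let $L\to\infty$ at fixed $\Lambda$ and fixed Fermi momentum $k_F\in(0,\pi)$, so that $N\propto1/\varepsilon$, and we write $v_F=\sin k_F$. The initial state is either the Fermi sea or the ground state of $H(0)$. In the second case we require $g_a(q,0)\ge-g_0$, with $g_0>0$ fixed below. Constants $C,c>0$ are independent of $\varepsilon$ and $t$.

For a function $\beta$ on the Brillouin zone we define

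$$
A^\sigma_q[\beta]=\varepsilon\sum_k\beta(k-\varepsilon q/2)\,c^\dagger_{k-\varepsilon q,\sigma}c_{k\sigma}. \tag{2}
$$

Its norm is at most $2\pi\sup|\beta|$. For equal spins,

$$
\big[A_q[\beta],A_p[\tilde\beta]\big]=\varepsilon A_{q+p}\big[\beta(k-\tfrac{\varepsilon p}2)\tilde\beta(k+\tfrac{\varepsilon q}2)-\beta(k+\tfrac{\varepsilon p}2)\tilde\beta(k-\tfrac{\varepsilon q}2)\big], \tag{3}
$$

which is $O(\varepsilon^2)$ for smooth functions. The exact Heisenberg equation is therefore

$$
\dot A^\sigma_q[\beta]=-iJq_\varepsilon A^\sigma_q[\beta\sin k]-i\sum_p\Phi^\sigma_p\circ A^\sigma_{q-p}[D_p\beta]. \tag{4}
$$

Here $q_\varepsilon=(2/\varepsilon)\sin(\varepsilon q/2)$, $D_p\beta=[\beta(k+\varepsilon p/2)-\beta(k-\varepsilon p/2)]/\varepsilon$, and $\circ$ is the symmetrized product. The potential is $\Phi_p^{\uparrow,\downarrow}=(g_{\mathrm c}n^{\mathrm c}_p\pm g_{\mathrm s}n^{\mathrm s}_p)/\sqrt2$. We collect the densities $n^a_q=A^a_q[1]$ and currents $y^a_q=iA_q^a[\sin k]$ with $0<|q|\le\Lambda$ in a column vector $u$.

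The distance from the Fermi sea is measured by the excitation energy

$$
\mathcal E=\varepsilon^2+\varepsilon\sum_{k\sigma}\xi_k\big(c^\dagger_{k\sigma}c_{k\sigma}-f_0(k)\big), \tag{5}
$$

where $\xi_k=\cos k_F-\cos k$ and $f_0=\Theta(k_F-|k|)$. Each particle or hole contributes $\varepsilon|\xi_k|$, so $\varepsilon^2\le\mathcal E\le C$. Let $\delta A$ be $A$ minus its mean in the Fermi sea. For fixed $q$ and real $r$ we have

$$
\big\|\mathcal E^{r}\,\delta A_q[\beta]\,\mathcal E^{-r-\nu}\big\|\le C,\qquad \nu=\begin{cases}1/2&\text{for bounded }\beta,\\ 1&\text{if }|\beta|\le C|\xi|.\end{cases} \tag{6}
$$

To see this, take an occupation-number state with $d$ particles and holes. Since $|\xi_k|$ is at least $c$ times the distance to the nearest Fermi point, the Pauli principle gives $\varepsilon d\le C\mathcal E^{1/2}$. A hop $k\to k-\varepsilon q$ must move a particle, fill a hole, or be one of the $|q|$ hops that leave the sea. The moduli of the matrix elements in a row or column thus sum to at most $C\varepsilon(d+|q|)\le C\mathcal E^{1/2}$. If $|\beta|\le C|\xi|$, they sum to at most $C(\mathcal E+\varepsilon^2d)\le C\mathcal E$. A hop changes $\mathcal E$ by at most a factor $1+|q|$, so Schur's test gives (6). For $q=0$ the operator is diagonal and the same count applies.

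The Luttinger model emerges at bounded times. Label the levels by half-integers $j$, with $k=\pm(k_F+\varepsilon j)$, and let $P_B$ project on the states whose particles and holes have $\sum|j|\le B$. On these states, $H/\varepsilon$ minus a constant converges to

$$
H_{\rm L}(t)=J(t)v_F\sum_{\rm particles,\ holes}|j|+\frac12\sum_{a,q}g_a(q,t)\rho^a_{-q}\rho^a_q . \tag{7}
$$

This is quadratic in right- and left-moving bosons [16], and $(n_q,y_q)/\varepsilon\to\sqrt q\,(b_R+b_L^\dagger,\ iv_F(b_R-b_L^\dagger))$ for $q>0$.

Both initial states satisfy $\langle\mathcal E\rangle\le C\varepsilon^2$ and converge to a Gaussian state of the bosons. For the Fermi sea this is immediate. For the ground state, use (6) to choose $g_0<v_F/2$ such that $\varepsilon(H(0)-E_{\rm sea})\ge\mathcal E/2-\varepsilon^2$, where $E_{\rm sea}$ is the kinetic energy of the sea. Taking the sea as a trial state gives $\langle\mathcal E\rangle\le C\varepsilon^2$. The weight outside $P_B$ is then $O(1/B)$, so subsequences converge in norm. Any limit solves the eigenvalue equation of $H_{\rm L}(0)$, and truncated trial states show that its energy is minimal. It is therefore the unique Luttinger ground state.

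This convergence persists at every fixed $t$. If $\psi_{\rm L}(t)$ evolves with $H_{\rm L}$, Duhamel's formula bounds $\|\psi(t)-P_B\psi_{\rm L}(t)\|$ by its initial value, a term that vanishes as $\varepsilon\to0$, and the time integral of

$$
\|[H_{\rm L},P_B]\psi_{\rm L}\|\le CB\|(1-P_{B-2\Lambda})\psi_{\rm L}\|.
$$

This vanishes as $B\to\infty$, because a Gaussian state has finite moments of the boson number. The same argument applies to exponentials of Hermitian linear combinations of $u/\varepsilon$.

## Parametric amplification

Equation (4) gives, for each pair $(n^a_q,y^a_q)$,

$$
\dot u=Mu+R,\qquad M=q\begin{pmatrix}0&-J\\ v_F(Jv_F+2g_a)&0\end{pmatrix}. \tag{8}
$$

Up to terms of norm $O(\varepsilon^2)$, the remainder enters only the current equation, where for each spin it reads

$$
R^\sigma_q=Jq\,\delta A^\sigma_q[\sin^2k-v_F^2]+\sum_pp\,\Phi^\sigma_p\circ\delta A^\sigma_{q-p}[\cos k]. \tag{9}
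$$

By (6), both $R\mathcal E^{-1}$ and $\mathcal E^{-1/2}R\mathcal E^{-1/2}$ are bounded uniformly in $\varepsilon$. Equation (4) also gives $\dot{\mathcal E}=-\sum_{a,p}p_\varepsilon g_a\,n^a_p\circ y^a_{-p}$, so that $\pm\dot{\mathcal E}\le Cu^\dagger u$.

Without $R$, eq. (8) is the Hill equation of the driven Luttinger liquid. Since $M$ is real and traceless, an unstable mode $m=(a,q)$, $q>0$, has two real Floquet exponents $\pm\mu_m$. Its growing solution is $e^{\mu_mt}\varphi_m(t)$, with $\varphi_m$ real and $2T$-periodic. For the drive of [1] at the resonance $\Omega=2v_aq$, where $v_a^2=v_F(v_F+2g_a)$, one recovers the known rate

$$
\mu_m=\frac{\gamma\Omega}8\left|1-\frac{v_F^2}{v_a^2}\right|+O(\gamma^2). \tag{10}
$$

We assume $\mu=\max_m\mu_m>0$, and we set $\alpha(t)=\varepsilon e^{\mu t}$ and $t_*=\mu^{-1}\ln(1/\varepsilon)$.

We now show that the nonlinear terms never accelerate the growth. For every initial state and all $t\ge0$,

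$$
\langle\mathcal E\rangle_t\le Ce^{2\mu t}\langle\mathcal E\rangle_0 . \tag{11}
$$

A direct Gronwall estimate would give a larger exponent and become useless long before $t_*$.

The exponent $\mu$ has no Jordan block. Floquet's theorem therefore provides a periodic matrix $P(t)>0$ with $\dot P+M^\dagger P+PM\le2\mu P$. Fix a final time $t_1$, put $\theta(t)=e^{-\mu(t_1-t)/2}$ for $t\le t_1$, and define

$$
W=Q+D,\qquad Q=u^\dagger Pu,\qquad D=\theta\mathcal E+c_0\varepsilon^2 . \tag{12}
$$

We first check that $D^2\le4W^2$ if the constant $c_0\ge1$ is large. Write $Q=\sum_iw_i^\dagger w_i$ with $w=P^{1/2}u$. By (3) and (6), $\|[w_i,D]\chi\|\le C\theta\varepsilon^2\|\mathcal E^{1/2}\chi\|$ for any vector $\chi$. Dropping the positive term $\langle w_i\chi,Dw_i\chi\rangle$, we obtain

$$
{\rm Re}\langle D\chi,Q\chi\rangle\ge-\sum_i\|[w_i,D]\chi\|\,\|w_i\chi\|\ge-\frac C{c_0}\|D\chi\|^2 .
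$$

For large $c_0$ this gives ${\rm Re}\langle D\chi,W\chi\rangle\ge\|D\chi\|^2/2$, and hence $\|D\chi\|\le2\|W\chi\|$.

Next, the Cauchy–Schwarz inequality gives $\dot Q\le(2\mu+\theta)Q+\theta^{-1}R^\dagger PR$. Here $R^\dagger PR\le C\mathcal E^2\le C\theta^{-2}W^2$. Moreover $\dot D\le\mu D/2+C\theta Q$. Adding the two, we find the operator inequality

$$
\dot W\le(2\mu+C\theta)W+C_1\theta^{-3}W^2 . \tag{13}
$$

The last term would couple each moment of $W$ to the next. We remove it by passing to $F=WG$, with $G=(1+\lambda W)^{-1}$ and $\lambda=2C_1/(\mu\theta^3)$. Differentiating the resolvent gives exactly $\dot F=G(\dot W-\dot\lambda W^2)G$. Since $C_1\theta^{-3}-\dot\lambda=2\mu\lambda$, eq. (13) yields

$$
\dot F\le(2\mu+C\theta)\,G(W+\lambda W^2)G=(2\mu+C\theta)F . \tag{14}
$$

As $\int_0^{t_1}\theta\,dt\le2/\mu$, we get $\langle F\rangle_{t_1}\le Ce^{2\mu t_1}\langle F\rangle_0$. Initially $F\le W\le C\mathcal E$. At $t_1$ we have $\theta=1$ and $\|W\|\le C$, so that $\mathcal E\le W\le CF$. This proves (11). For our initial states it gives $\langle\mathcal E\rangle_t\le C\alpha(t)^2$.

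We turn to the statistics of the amplified waves. Let $Y_m$ be the coefficient of $\varphi_m(t)$ when $(n^a_q,y^a_q)$ is expanded in the two periodic Floquet vectors. Then $\dot Y_m=\mu_mY_m+R_m$, where $R_m$ obeys the same bounds as $R$.

In the Luttinger limit, $Y_m(0)/\varepsilon$ is a combination of $b_R$ and $b_L^\dagger$ with coefficients of equal modulus, because the Floquet vectors are real. It thus commutes with its adjoint. The limiting initial state is Gaussian, translation invariant and a product over modes, so these operators are independent complex Gaussian variables. We normalize $\varphi_m$ so that they have unit variance.

For complex numbers $z_m$, put $S=\sum_m\bar z_mY_m/(\varepsilon e^{\mu_mt})+{\rm h.c.}$ Then

$$
\Big|\langle e^{iS}\rangle_t-e^{-\sum_m|z_m|^2}\Big|\le o(1)+C_z\sum_{m:\,z_m\ne0}\varepsilon\,e^{(2\mu-\mu_m)t}, \tag{15}
$$

where $o(1)$ vanishes as $\varepsilon\to0$ and is independent of $t$.

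Indeed, $o(1)$ is the error at $t=0$. The time derivative of $e^{iS}$ is $i\int_0^1e^{i\tau S}\dot Se^{i(1-\tau)S}d\tau$, and $\dot S$ contains only the remainders $R_m/(\varepsilon e^{\mu_mt})$. By (3) and (6), $\pm i[S,\mathcal E]\le C_z\mathcal E$, so $e^{i\tau S}$ changes $\langle\mathcal E\rangle$ by a bounded factor. The derivative of $\langle e^{iS}\rangle$ is therefore at most $C_z\sum_{m:\,z_m\neq0}\langle\mathcal E\rangle_t/(\varepsilon e^{\mu_mt})$. Inserting (11) and integrating gives (15).

Spin and charge waves are thus amplified independently, each at its own rate, as long as $\varepsilon e^{(2\mu-\mu_m)t}\ll1$. For a fastest mode, combine (15) with $1-{\rm Re}\langle e^{iS}\rangle\le\langle S^2\rangle/2\le C\langle\mathcal E\rangle/\alpha^2$. For some fixed $s_0$ and all small $\varepsilon$ we obtain

$$
c\,\varepsilon^2e^{2\mu t}\le\langle\mathcal E\rangle_t\le C\varepsilon^2e^{2\mu t},\qquad0\le t\le t_*-s_0 . \tag{16}
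$$

Since $\mathcal E\le C$, this law cannot continue beyond $t_*+O(1)$. The lifetime of the Luttinger regime is therefore $t_*+O(1)$. By contrast, the damping time used in [1] to delimit that regime scales as $\varepsilon^{-2}$ in our units.

## Saturation

Around $t_*$ the Fermi sea is deformed on the scale of $k_F$. We describe it by phase-space densities $0\le f^\sigma(X,k)\le1$, for which $A^\sigma_q[\beta]$ stands for $\iint e^{-iqX}\beta f^\sigma\,dX\,dk/2\pi$. Setting $\varepsilon=0$ in (4) gives the Vlasov equation

$$
\partial_tf^\sigma+J\sin k\,\partial_Xf^\sigma-\partial_X\Phi^\sigma\,\partial_kf^\sigma=0,\qquad\Phi^\sigma=\sum_p\Phi^\sigma_pe^{ipX}. \tag{17}
$$

The force is smooth, so (17) defines a global, weakly continuous flow [17]. The classical excitation energy $\mathcal E[f]=\sum_\sigma\iint|\xi|\,|f^\sigma-f_0|\,dX\,dk/2\pi$ satisfies $\|f-f_0\|_1^2\le C\mathcal E[f]$. Equations (8) and (9) hold, with $|R|+|\dot{\mathcal E}|\le C\mathcal E[f]$.

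We will show that for each complex vector $\zeta$, indexed by the modes with $\mu_m=\mu$, there is exactly one solution $f^\zeta$ such that, as $t\to-\infty$,

$$
\mathcal E[f^\zeta]=O(e^{2\mu t}),\qquad u=u^\zeta+O(e^{2\mu t}),\qquad u^\zeta=\sum_m\zeta_me^{\mu t}\varphi_m(t). \tag{18}
$$

The components with $q<0$ follow by complex conjugation. Our main result is that these solutions describe the quantum gas. Let $Z_m$ be independent complex Gaussian variables of unit variance. For any polynomial $O$ in the operators (2), with continuous $\beta$, and any fixed $s_1$,

$$
\lim_{\varepsilon\to0}\ \sup_{0\le t\le t_*+s_1}\Big|\langle O\rangle_t-\mathbb E\,O\big[f^{\varepsilon Z}(t)\big]\Big|=0 . \tag{19}
$$

We begin with the construction of $f^\zeta$. Choose $\kappa<\mu$ larger than $\mu/2$ and than all other Floquet exponents. Call a solution *ancient* if $\mathcal E[f(t)]=O(e^{2\kappa t})$ as $t\to-\infty$. With $U$ the propagator of the Hill equation, an ancient solution satisfies, for some $\zeta$,

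$$
u(t)=u^\zeta(t)+\int_{-\infty}^tU(t,s)R(s)\,ds . \tag{20}
$$

The integral converges because $2\kappa>\mu$. What remains is an $O(e^{\kappa t})$ solution of the Hill equation, and so contains only the fastest modes. Furthermore, $u$ determines $f$. Along each characteristic the momentum has a limit $k_{-\infty}=k(t)+O(e^{\kappa t})$, and $f=f_0(k_{-\infty})$.

The same rule assigns $f$ and $R$ to any trial function $u$ on $(-\infty,t_0]$ with $\|u\|=\sup e^{-\kappa t}|u(t)|\le1$. We claim that (20) is then a contraction if $t_0$ is sufficiently negative.

The linearized characteristics obey $\delta\dot X=J\cos k\,\delta k$ and $\delta\dot k=-\partial_X^2\Phi\,\delta X$. Integrating backward from $t$ to $s$ gives $\delta k=O(1)$ and $\delta X=O(1+t-s)$, because $\int_{-\infty}^te^{\kappa s}(1+t-s)\,ds$ is small. The flow preserves area, so its forward Jacobian is $O(1+t-s)$ as well.

Take two trial functions $u,\tilde u$ and a smooth function $h(X,k)$. Let $h_s$ be $h$ composed with the flow of $\tilde u$ from $s$ to $t$. For each spin,

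$$
\iint h\,(f-\tilde f)(t)=-\int_{-\infty}^tds\iint f(s)\,\partial_X(\Phi-\tilde\Phi)\,\partial_kh_s . \tag{21}
$$

This is $O(e^{\kappa t})\|u-\tilde u\|$.

If $h$ vanishes at $\pm k_F$, the bound improves to $O(e^{2\kappa t})\|u-\tilde u\|$. To see this, split $f$ into $f-f_0$ and $f_0$. The first part has $L^1$ norm $O(e^{\kappa s})$. The second integrates to $h_s(X,k_F)-h_s(X,-k_F)$, which is $O(e^{\kappa t})$ because momenta move by $O(e^{\kappa t})$.

By (9), we conclude that $|R-\tilde R|\le Ce^{2\kappa t}\|u-\tilde u\|$, and $R=0$ for $u=0$. The map (20) thus has Lipschitz constant $Ce^{\kappa t_0}$ and preserves the unit ball. Its fixed point depends continuously on $\zeta$.

The fixed point is self-consistent. The true density and current of $f$ differ from $u$ by a solution of the Hill equation with $g_a=0$. That equation conserves $v_F^2|n|^2+|y|^2$, so the difference, which vanishes at $-\infty$, is zero.

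Finally, (20) gives $u=O(e^{\mu t})$ for every ancient solution. Such a solution therefore lies in the unit ball for sufficiently negative $t_0$, equals $f^\zeta$, and satisfies (18). Uniqueness also implies $f^\zeta(t+2T)=f^{e^{2\mu T}\zeta}(t)$.

We now prove (19). By uniform approximation we may take each $\beta$ to be $e^{ilk}$ with integer $l$. It suffices to treat subsequences of an arbitrary sequence of times $t_\varepsilon$. If $\alpha(t_\varepsilon)\to0$, both terms tend to $O[f_0]$, by (6), (11) and continuity in $\zeta$.

Otherwise write $t_\varepsilon=\tau_\varepsilon+s_\varepsilon$, with $\tau_\varepsilon$ a multiple of $2T$ and $0\le s_\varepsilon<2T$. We may assume that $s_\varepsilon$ converges and that $\alpha(\tau_\varepsilon)\to\alpha_*>0$. By (4), the expectation of each monomial at time $\tau_\varepsilon+s$ is equicontinuous in $s$. Along a subsequence, all of them converge locally uniformly for $s\in\mathbb R$.

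The operators are bounded and commute in the limit by (3). The limits are therefore the moments of probability measures $\pi_s$. If $h(X,k)$ is a positive trigonometric polynomial, the one-particle operator built from it as in (2) is a square up to $o(1)$. By the Pauli principle, its many-body version lies between $0$ and $\iint h/2\pi$, up to $o(1)$. Hence $\pi_s$ is carried by densities $0\le f\le1$.

These measures are transported by (17), as the hierarchy argument of [7] shows. Give a monomial the degree $d=\sum(1+|q|+|l|)$, summed over its factors, so that it is bounded by $(2\pi)^d$. In the limit of (4), its derivative is a sum of monomials of degree at most $d+d_0$, where $d_0=2\Lambda+1$, with total coefficient at most $Cd$. The moments of a measure transported by (17) obey the same equations. After $j$ iterations over a time $\Delta$, two solutions with equal initial data differ by at most

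$$
2(2\pi)^{d+jd_0}\frac{(C\Delta)^j}{j!}\prod_{i<j}(d+id_0).
$$

This tends to zero for $\Delta$ below a threshold independent of $d$. Repeating the step shows that $\pi_s$ is the law of one random solution $f(s)$ of (17), defined for all real $s$.

It remains to identify this solution, and here the exact exponent in (11) is essential. It gives $\mathbb E\,\mathcal E[f(s)]\le Ce^{2\mu s}$. Thus $\sum_{j\ge0}e^{2\kappa j}\mathcal E[f(-j)]$ is almost surely finite. Since $|\dot{\mathcal E}|\le C\mathcal E$, the solution is almost surely ancient. So $f=f^\zeta$, with $\zeta_m=\lim_{s\to-\infty}e^{-\mu s}Y_m(s)$.

By (15), the characteristic function of $Y_m(s)/(\alpha_*e^{\mu s})$ differs from that of $Z$ by $O(e^{\mu s})$. Letting $s\to-\infty$ shows that $\zeta$ has the law of $\alpha_*Z$. Since $f^{\varepsilon Z}(t_\varepsilon)=f^{\alpha(\tau_\varepsilon)Z}(s_\varepsilon)$, this proves (19).

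Only the fastest modes seed the saturated state. Suppose there is just one, with wavenumber $q$. By uniqueness, $f^\zeta$ has period $2\pi/q$, and the phase of $\zeta$ merely translates it. If it is a charge mode, then $f^\uparrow=f^\downarrow$ and no macroscopic magnetization appears, even if a spin mode is also resonant. If it is a spin mode, then $f^\downarrow(X)=f^\uparrow(X+\pi/q)$. The magnetization then contains only odd harmonics of $q$, and the charge density only even ones.

## Fermionic momentum distribution

At fixed $t$, the convergence to (7) carries the Luttinger momentum distribution over to the lattice model. Bosonization multiplies the free right-moving correlator by $\exp\sum_{a,q>0}N_{aq}(\cos qX-1)/q$, where $N_{aq}(t)=\langle b_R^\dagger b_R\rangle$ follows from the Hill equation [1,4,16]. This factor is a characteristic function, and therefore

$$
\lim_{\varepsilon\to0}\langle c_k^\dagger c_k\rangle_t\Big|_{k=k_F+\varepsilon j}={\rm Prob}\Big[\sum_{a,q>0}q\,(\Pi_{aq}-\Pi'_{aq})>j\Big]. \tag{22}
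$$

The $\Pi_{aq}$ and $\Pi'_{aq}$ are independent Poisson variables of mean $N_{aq}/2q$. For small $N_{aq}$, each mode gives a step of height $N_{aq}/2q$ at $j=q$. These are the spin and charge steps of [1].

During saturation, (22) is replaced by a consequence of (19). The operators $A_0[\beta]$ commute and are measured together in one momentum image. Equation (19) gives their joint law. On the scale of $k_F$, a single image shows the random profile

$$
n^\sigma_Z(k,t)=\int\frac{dX}{2\pi}\,(f^{\varepsilon Z})^\sigma(t,X,k), \tag{23}
$$

and the mean momentum distribution is $\mathbb E\,n^\sigma_Z$. Its fluctuations survive as $N\to\infty$.

The onset of this regime can be given in closed form. Take a single fastest mode and put $w(t)^2=(\varphi_1^2+\varphi_2^2/v_F^2)/8$, where $\varphi_1,\varphi_2$ are the components of $\varphi_m(t)$. For small $\alpha=\alpha(t)$, integrate the force along a characteristic near $k_F$ and use (18). This gives $k_{-\infty}=k-\delta k(X)+O(\alpha^2)$.

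Here $\delta k$ solves $(\partial_t+Jv_F\partial_X)\delta k=-\partial_X\Phi$ with the potential of the linear solution. Its Fourier coefficient is thus $(n^\sigma_q-iy^\sigma_q/v_F)/2$, so $\delta k=2\alpha w|Z|\cos(qX+\text{phase})$. The profile (23) is the fraction of the ring on which $k_{-\infty}<k_F$. As $\alpha\to0$ at a fixed phase of the drive,

$$
n_Z(k_F+\alpha p)\to\frac1\pi\arccos\frac p{2w|Z|},\qquad \mathbb E\,n_Z(k_F+\alpha p)\to\frac12\,{\rm erfc}\frac p{2w}. \tag{24}
$$

The first expression holds for $|p|<2w|Z|$, and the limit is $1$ or $0$ outside this interval. The second follows because $\delta k/\alpha$ is Gaussian with variance $2w^2$.

The large-$t$ limit of (22) is the same error function, since the Poisson sum becomes normal with variance $\sum qN_{aq}\sim2w^2e^{2\mu t}$. The staircase thus merges into a smooth mean edge. Individual images, however, show an arccosine edge whose width has a Rayleigh distribution.

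## Experimental realization

The model calls for interactions that extend over many particle spacings. Rydberg-dressed fermions [18] and cavity-mediated interactions [19] are candidates, provided the momentum transfer is small compared with $k_F$. Amplifying spin waves requires $V^\parallel\ne V^\perp$.

Three predictions can be tested without solving (17). Doubling the particle number, with the rescaled parameters fixed, delays saturation by $\mu^{-1}\ln2$. With one fastest mode, the envelope $\varepsilon|Z|e^{\mu t}$ reaches a given level at a time that has a Gumbel distribution, with standard deviation $\pi/(2\sqrt6\,\mu)$. Finally, for a weak drive with $g_{\mathrm s}=-g_{\mathrm c}<0$ and both channels on resonance, eq. (10) makes the spin mode the faster one. Both steps are then present at early times, while the saturated pattern has the period of the spin wave.

## Conclusion

We have derived the parametric resonance of a 1D Fermi gas from the many-body Schrödinger equation and followed it through the end of its exponential growth. The Luttinger regime lasts for a time $\mu^{-1}\ln N+O(1)$. The gas then follows a nonlinear Vlasov trajectory chosen by its zero-point fluctuations. This establishes, in Tomonaga's regime, the cutoff by band curvature anticipated in [4], and it determines the momentum distribution that succeeds the staircase of [1].

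The proof requires a fixed number of interacting Fourier modes and gives no rate of convergence in (19). It does not cover contact interactions, a ring infinitely longer than the interaction range, or times with $t-t_*\to\infty$. In particular, it leaves open whether the gas eventually heats to infinite temperature.
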